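\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in,bottom=1.3in,left=1.3in,right=1.3in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\OO}{\mathbb O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathsf f}
\newcommand{\yy}{\mathsf y}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
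\newcommand{\End}{\operatorname{End}}

\title[An elementary approach to $L_{-3}(F_4)$]{An elementary approach to the quasi-lisse affine vertex algebra $L_{-3}(F_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c, Dai and Sun used computer algebra to find the maximal ideal
of $V^{-3}(F_4)$, the fourteen irreducible highest-weight
$L_{-3}(F_4)$-modules and the associated variety
$\overline{\OO}_{\widetilde A_1}$. They also showed that the simple
$W$-algebra of this orbit is trivial. We give a short proof of these
results which needs no computer. The singular vector is obtained from a
positivity argument, and its symbol is a matrix coefficient of
$(\ad x)^3$. The highest weights are obtained from four evident ones by
affine simple reflections, and a dimension count shows that none is
missing. The same matrix coefficients give the associated variety, the
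Drinfeld--Sokolov reduction and the Poisson coinvariants.
\end{abstract}

\maketitle

\section{Introduction}

Each four-dimensional $\mathcal N=2$ superconformal field theory
determines a vertex algebra \cite{BeemEtAl}, whose associated variety is
expected to be the Higgs branch \cite{BeemRastelli}. Vertex algebras of
this origin should therefore be quasi-lisse in the sense of Arakawa and
Kawasetsu \cite{ArakawaKawasetsu}. Many of them are simple affine vertex
algebras at non-admissible levels, such as $L_{-2}(D_4)$ and
$L_{-3}(E_6)$ \cite{ArakawaMoreau}, or $L_{-2}(G_2)$ and $L_{-2}(B_3)$
\cite{ADFLM}. Li, Xie and Yan \cite{LiXieYan} attached $L_{-3}(F_4)$ to
a rank-one Argyres--Douglas theory and predicted that its associated
variety is the closure of the nilpotent orbit $\OO_{\widetilde A_1}$.

Adamovi\'c, Dai and Sun \cite{ADS} confirmed the prediction and described
the representations of $L_{-3}(F_4)$. Their proof starts from an explicit
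singular vector. Twenty Harish--Chandra polynomials are computed from it
by machine and solved with a Gr\"obner basis, and quasi-lisseness is read
off from a determinant of size twenty. To identify the variety, they add
the structure of the $W$-algebra of $\OO_{\widetilde A_1}$, the conformal
embedding into $L_{-3}(E_6)$ from \cite{AdamovicPerse}, and the associated
variety of $L_{-3}(E_6)$.

Parts of their theorem now also fall under deep general results. Jiang,
Song and Wu \cite{JSW} describe generators of the maximal ideal at every
non-critical level, by Kazhdan--Lusztig theory and coherent sheaves on the
Springer resolution. Riesen \cite{Riesen} proves that associated
varieties commute with finite orbifolds, which gives the variety of
$L_{-3}(F_4)$ when combined with
\cite{AdamovicPerse,ArakawaMoreau,FJLS}. All non-critical quasi-lisse
levels are listed in \cite{ADS2}. For the classification of the
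highest-weight modules we know of no proof other than the computation in
\cite{ADS}.

In this paper we prove the whole theorem directly, using none of these
results. We never expand the singular vector in root vectors, and we do
not compute any Harish--Chandra polynomial.

\subsection{Summary of results}

Throughout, $\g=F_4$. Its long roots are $\pm\epsilon_i\pm\epsilon_j$, and
its short roots are $\pm\epsilon_i$ and
$\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$, where
$\epsilon_1,\dots,\epsilon_4$ is an orthonormal basis of $\h^*$. The
simple roots are
$$
 \alpha_1=\epsilon_2-\epsilon_3,\quad
 \alpha_2=\epsilon_3-\epsilon_4,\quad
 \alpha_3=\epsilon_4,\quad
 \alpha_4=\tfrac12(\epsilon_1-\epsilon_2-\epsilon_3-\epsilon_4),
$$
with fundamental weights $\omega_1,\dots,\omega_4$. The highest root is
$\theta=\omega_1=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$, and
$h^\vee=9$. We write $\OO_{A_1}$ and $\OO_{\widetilde A_1}$ for the orbits
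of a long and of a short root vector. The following is the main theorem
of \cite{ADS}, where it is Theorem~1.1.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item One $\widehat\g$-singular vector, of conformal weight $3$ and
$\g$-weight $\omega_2$, generates the maximal ideal of $V^{-3}(\g)$.
\item The vertex algebra $L_{-3}(\g)$ is quasi-lisse, with the
$22$-dimensional associated variety
$$
 X_{L_{-3}(\g)}=\overline{\OO}_{\widetilde A_1}
 =\OO_{\widetilde A_1}\sqcup\OO_{A_1}\sqcup\{0\}.
$$
\item If $f\in\OO_{\widetilde A_1}$, then $\mathcal W_{-3}(\g,f)\cong\C$.
\item The vertex algebra $L_{-3}(\g)$ has exactly $14$ isomorphism classes
of irreducible modules in category $\mathcal O$. The ordinary ones are
$L_{-3}(\g)$ and $L_{-3}(\omega_4)$.
\end{enumerate}
\end{theorem}

The proof rests on three observations.

First, the cubic covariant $(\ad x)^3$ has a lift to $V^{-3}(\g)$ which is
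killed by all modes $y(n)$ with $n\geq2$. By the Sugawara formula, the
norms of its images under the modes $y(1)$ add up to zero. These images
lie in a subspace on which the contravariant form is positive definite,
so the lift is singular.

Second, the leading terms of the resulting equations on highest weights
are all the cubic forms in four variables. Hence there are at most
fifteen solutions, counted with multiplicity. Four solutions exist for
reasons of symmetry, reflections turn them into fourteen, and one of the
fourteen is double.

Third, the associated scheme is then defined by the condition
$(\ad x)^3\in\ad\g$. Its points, and its intersection with a Slodowy
slice, can be found with an $\mathfrak{sl}_2$-triple.

Some ideas are borrowed. From \cite{ADS} we keep the short deduction of
maximality from the list of weights (compare also
\cite[Section~8]{ArakawaMoreauSheets}), and the exclusion of semisimple
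points by restriction to $\h$. The statement of Lemma~\ref{lem:cartan} is
in essence \cite[Proposition~4.1]{ADS}, with a new proof.
Lemma~\ref{lem:reflection}(1) is an affine version of a classical fact on
primitive ideals, due to Duflo and Joseph \cite{Duflo,Joseph}; for related
tools in vertex algebra theory see
\cite{ArakawaAdmissible,FutornyKrizka}. The covariant that we use is
familiar from Drinfeld's presentation of the Yangian \cite{Drinfeld}.

Section~\ref{sec:prelim} fixes notation and introduces the covariant.
Parts (1) and (4) of Theorem~\ref{thm:main} are proved in
Section~\ref{sec:repn}, and parts (2) and (3) in Section~\ref{sec:ass}.
Section~\ref{sec:poisson} is a supplement, not needed for
Theorem~\ref{thm:main}. It recovers by hand the Poisson coinvariants,
which were also found by machine in \cite{ADS}.

\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{The Lie algebra \texorpdfstring{$F_4$}{F4} and a cubic covariant}

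We identify $\g$ with $\g^*$ by the normalized invariant form
$(\cdot\,|\,\cdot)$, so that $S(\g)=\C[\g]$. Let
$(e_\alpha,h_\alpha,f_\alpha)$ be an $\mathfrak{sl}_2$-triple for the root
$\alpha$. Let $V_\g(\mu)$ be the irreducible $\g$-module of highest weight
$\mu$, on which the Casimir element acts by $(\mu\,|\,\mu+2\rho)$. We use
the standard decompositions \cite{Deligne,McKayPatera}
\begin{equation}\label{eq:squares}
 S^2\g\cong\C\oplus V_\g(2\omega_4)\oplus V_\g(2\omega_1),\qquad
 \textstyle\bigwedge^2\g\cong\g\oplus V_\g(\omega_2),
\end{equation}
and the following values.
$$
\begin{array}{c|cccc}
 \mu&\omega_4&2\omega_4&\omega_2&2\omega_1\\ \hline
 \dim V_\g(\mu)&26&324&1274&1053\\
 (\mu\,|\,\mu+2\rho)&12&26&36&40
\end{array}
$$

Identify $\bigwedge^2\g$ with $\so(\g)$ and write
$\so(\g)=\ad\g\oplus E$, where $E\cong V_\g(\omega_2)$. Thus $E$ is the
kernel of the bracket $\bigwedge^2\g\to\g$, and also the orthogonal
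complement of $\ad\g$ for the trace form. Put
$$
 \phi_A(x)=\tr\bigl(A\,(\ad x)^3\bigr)\qquad(A\in E,\ x\in\g).
$$
The map $A\mapsto\phi_A$ is a $\g$-homomorphism $E\to S^3(\g)$.

\begin{lemma}\label{lem:cartan}
Every cubic form on $\h$ is the restriction of $\phi_A$ for some $A\in E$
of weight zero. In particular, $A\mapsto\phi_A$ is injective.
\end{lemma}

\begin{proof}
Given scalars $c_\alpha$ for $\alpha>0$, let $A\in\so(\g)$ act by $0$ on
$\h$ and by $\pm c_\alpha$ on the root space of $\pm\alpha$. Then $A$ has
weight zero, it lies in $E$ if $\sum c_\alpha\alpha=0$, and in that case
$\phi_A|_\h=2\sum c_\alpha\alpha^3$. So it suffices to show that the pairs
$(\alpha^3,\alpha)$ span $S^3(\h^*)\oplus\h^*$. Dually, we must show that
an odd polynomial $P$ of degree at most three on $\h^*$ is zero if it
vanishes at all roots.

Use coordinates $t_1,\dots,t_4$ for the basis $\epsilon_i$. Sign changes
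and permutations of the coordinates preserve the roots. We may therefore
assume that $P$ is an eigenvector of all sign changes, and that
$$
 P=b\,t_1t_2t_3\qquad\text{or}\qquad
 P=t_1\bigl(b_0+b_1t_1^2+\dots+b_4t_4^2\bigr).
$$
In the first case, the root $\gamma=\frac12\sum\epsilon_i$ gives $b=0$. In
the second, the roots $\epsilon_1$ and $\epsilon_1+\epsilon_j$ give
$b_0+b_1=0$ and $b_2=b_3=b_4=0$, and then $\gamma$ gives $b_0+b_1/4=0$.
\end{proof}

\subsection{Modules for affine vertex algebras}

Put $V=V^{-3}(\g)=\bigoplus_{N\geq0}V_N$, graded by conformal weight, and
$\g(n)=\{a(n):a\in\g\}$. On modules of level $-3$,
$$
 [a(m),b(n)]=[a,b](m+n)-3m\,\delta_{m+n,0}\,(a\,|\,b).
$$
Choose an orthonormal basis $(u_i)$ of $\g$ such that the elements
$\sqrt{-1}\,u_i$ span a compact real form. The Sugawara formula reads
\begin{equation}\label{eq:sugawara}
 12L_0=\sum_iu_i(0)^2+2\sum_{n\geq1}\sum_iu_i(-n)u_i(n).
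\end{equation}
Since the level is real, $V$ has a Hermitian form
$\langle\cdot,\cdot\rangle$ with $\langle\vac,\vac\rangle=1$ for which
$u_i(n)$ is adjoint to $u_i(-n)$. It is negative definite on $V_1=\g$.

The Chevalley generators of $\widehat\g$ are $e_0=f_\theta(1)$,
$f_0=e_\theta(-1)$, and $e_i=e_{\alpha_i}(0)$, $f_i=f_{\alpha_i}(0)$ for
$1\leq i\leq4$. Put $\alpha_0=-\theta\in\h^*$, and denote the affine
simple roots by $\widehat\alpha_0,\dots,\widehat\alpha_4$. For
$\lambda\in\h^*$, let $M(\lambda)$ be the Verma module of level $-3$ with
highest-weight vector $v_\lambda$, and let $L_{-3}(\lambda)$ be its
irreducible quotient. These quotients are the irreducible objects of
category $\mathcal O$ at level $-3$, and $L_{-3}(\lambda)$ is ordinary
exactly when $\lambda$ is dominant integral. The \emph{labels} of
$\lambda$ are
$$
 n_0(\lambda)=-2-\lambda(h_\theta),\qquad
 n_i(\lambda)=\lambda(h_{\alpha_i})+1\quad(1\leq i\leq4).
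$$
For $0\leq i\leq4$ and $m\geq1$ we then have
\begin{equation}\label{eq:sl2}
 e_if_i^mv_\lambda=m\bigl(n_i(\lambda)-m\bigr)f_i^{m-1}v_\lambda .
\end{equation}
Put $s_i\cdot\lambda=\lambda-n_i(\lambda)\alpha_i$. On labels, $s_i$
changes the sign of $n_i$ and adds the old value of $n_i$ to the
neighbouring entries of $(n_0,\dots,n_4)$, except that $s_2$ adds $2n_2$
to $n_3$.

\subsection{Zhu algebras, Poisson algebras and reduction}

For a vertex algebra $U$, put $R_U=U/C_2(U)$, and let $X_U$ be the reduced
scheme of $\Spec R_U$. We have $R_V=S(\g)$, and we call the image of
$w\in V$ in $S(\g)$ the \emph{symbol} of $w$. For $w\in V_N$, the zero
mode of $w$ acts on the top level of a highest-weight module through the
class of $w$ in Zhu's algebra $A(V)=U(\g)$ \cite{FrenkelZhu}. This class
has degree at most $N$, and its part of degree $N$ is the symbol of $w$.

For an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\mathcal S_f=f+\g^e$ be
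the Slodowy slice. It meets the closure of the orbit of $f$ only at $f$.
The algebra $\mathcal W^{-3}(\g,f)=H^0_{DS,f}(V)$ is
$\frac12\Z_{\geq0}$-graded, with $\C\vac$ in weight zero
\cite{KacRoanWakimoto}, and $\mathcal W_{-3}(\g,f)$ is its simple
quotient. The following general theorem is used only for
Theorem~\ref{thm:main}(3).

\begin{theorem}[{Arakawa \cite[Section~4]{ArakawaDS}}]\label{thm:arakawa}
If $U$ is a quotient of $V$, then $H=H^0_{DS,f}(U)$ is a graded quotient
of $\mathcal W^{-3}(\g,f)$, and $\Spec R_H$ is the scheme-theoretic
intersection of $\Spec R_U$ and $\mathcal S_f$ in $\g$.
\end{theorem}

\section{Representations of \texorpdfstring{$L_{-3}(F_4)$}{L(-3,F4)}}\label{sec:repn}

We first construct the singular vector. We then classify the
highest-weight modules of the quotient which it defines, and conclude
that this quotient is simple.

\subsection{A singular vector in \texorpdfstring{$V^{-3}(\g)$}{V(-3,g)}}

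\begin{theorem}\label{thm:singular}
There is a $\g$-submodule $W\subset V_3$, isomorphic to $V_\g(\omega_2)$,
such that $\g(n)W=0$ for all $n\geq1$. The symbols of its elements are the
polynomials $\phi_A$, $A\in E$.
\end{theorem}

\begin{proof}
Let $\iota_1\colon E\to V_3$ be the restriction of the map
$$
 a\wedge b\longmapsto\bigl(a(-2)b(-1)-b(-2)a(-1)\bigr)\vac .
$$
Let $\iota_2\colon E\to V_3$ send $A$ to the symmetrization of $\phi_A$ in
the modes $a(-1)$, applied to $\vac$. Both maps are $\g$-equivariant, and
$\iota_1(A)$ and $\iota_2(A)$ have symbols $0$ and $\phi_A$. For $y\in\g$,
$$
 y(2)\bigl(a(-2)b(-1)-b(-2)a(-1)\bigr)\vac
 =[y,[a,b]]-6(y\,|\,a)\,b+6(y\,|\,b)\,a
$$
in $V_1=\g$. The bracket vanishes on $E$, so
$y\otimes A\mapsto y(2)\iota_1(A)$ is a nonzero element of
$\Hom_\g(\g\otimes E,\g)$. This space is one-dimensional by
\eqref{eq:squares}. Hence, for a suitable scalar $\kappa$, the module
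$W=(\iota_2-\kappa\iota_1)(E)$ is killed by $\g(2)$. It has the required
symbols, so $W\cong E$. Also $\g(n)W=0$ for $n\geq3$, because
$E\not\cong\g$. It remains to prove that $\g(1)W=0$.

By \eqref{eq:squares},
$$
 V_2=\g(-2)\vac\oplus V_2^\g\oplus M,\qquad
 M\cong V_\g(2\omega_4)\oplus V_\g(2\omega_1),
$$
and the four irreducible summands are pairwise non-isomorphic. The
submodule $\g(1)W$ is a quotient of $\g\otimes E$, so it contains no
invariant vector. It is killed by $\g(2)$, since
$[\g(2),\g(1)]\subset\g(3)$, whereas $\g(-2)\vac$ is not. Therefore
$\g(1)W\subset M$. Note that $\g(2)M=0$, as $M$ has no summand isomorphic
to $\g$.

Suppose that $m\in V_N$ has Casimir eigenvalue $c$ and is killed by
$\g(n)$ for all $n\geq2$. By \eqref{eq:sugawara} we have
$\sum_iu_i(-1)u_i(1)m=(6N-c/2)\,m$, and hence
\begin{equation}\label{eq:norms}
 \sum_i\langle u_i(1)m,u_i(1)m\rangle=(6N-c/2)\,\langle m,m\rangle .
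\end{equation}
Take first a nonzero $m$ in one of the two summands of $M$. Then $6N-c/2$
is $-1$ or $-8$. In particular some $u_i(1)m$ is nonzero, and the left side
of \eqref{eq:norms} is negative, because the form is negative definite on
$V_1$. Thus $\langle m,m\rangle>0$. The two summands are orthogonal, since
their Casimir eigenvalues differ. So the form is positive definite on $M$.

Now take $m\in W$. Then $6N-c/2=18-18=0$, and all $u_i(1)m$ lie in $M$. By
\eqref{eq:norms} they are all zero.
\end{proof}

A $\g$-highest-weight vector of $W$ is thus a $\widehat\g$-singular vector
of conformal weight $3$ and $\g$-weight $\omega_2$. It generates the proper
ideal $J=U(t^{-1}\g[t^{-1}])W$ of $V$. Put $\widetilde L=V/J$.

\subsection{Irreducible modules in category \texorpdfstring{$\mathcal O$}{O}}

For $w\in W$ write $w(n)=w_{(n+2)}$. Theorem~\ref{thm:singular} and the
commutator formula give
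\begin{equation}\label{eq:loop}
 [a(m),w(n)]=(a.w)(m+n)\qquad(a\in\g,\ w\in W).
\end{equation}
Let $W_\mu$ be the weight spaces of $W$. For $w\in W_0$, define the
polynomial $p_w$ on $\h^*$ by $w(0)v_\lambda=p_w(\lambda)v_\lambda$, and put
$$
 Z=\{\lambda\in\h^*:p_w(\lambda)=0\text{ for all }w\in W_0\}.
$$
We recall a well-known criterion (see
\cite{AdamovicMilas,ArakawaAdmissible}) together with its proof.

\begin{lemma}\label{lem:criterion}
The module $L_{-3}(\lambda)$ is an $\widetilde L$-module if and only if
$\lambda\in Z$.
\end{lemma}

\begin{proof}
The condition is that the span $\widehat W$ of all $w(n)$ acts as zero. By
\eqref{eq:loop}, the space
$\widehat WL_{-3}(\lambda)=U(\widehat\n_-)\widehat Wv_\lambda$ is a
submodule. It is zero exactly when its component of highest weight is
zero, and that component is spanned by the vectors
$p_w(\lambda)v_\lambda$.
\end{proof}

\begin{lemma}\label{lem:seeds}
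The weights $0$, $\omega_4$, $-\frac32\omega_1$ and $-3\omega_4$ belong to
$Z$.
\end{lemma}

\begin{proof}
The zero modes define a $\g$-homomorphism $W\to\End V_\g(\lambda)$. It is
zero for $\lambda=0$ and $\lambda=\omega_4$, because $W$ is irreducible of
dimension $1274>26^2$.

The other two weights have labels $(1,-\frac12,1,1,1)$ and $(1,1,1,1,-2)$.
Put $i=1$ in the first case and $i=4$ in the second. By \eqref{eq:sl2}, we
have $f_jv_\lambda=0$ in $L_{-3}(\lambda)$ for all $j\neq i$,
$0\leq j\leq4$. Let $\kk\supset\h$ be the semisimple subalgebra of $\g$
with simple roots $\alpha_j$, $j\neq i$. It is
$\mathfrak{sl}_2\oplus\mathfrak{sp}_6$ or $\so_9$, and accordingly
\cite{McKayPatera}
$$
 \g=\mathfrak{sl}_2\oplus\mathfrak{sp}_6\oplus(\C^2\otimes\C^{14})
 \qquad\text{or}\qquad
 \g=\so_9\oplus\C^{16}.
$$
In each case the summands are mutually orthogonal, irreducible and
pairwise non-isomorphic $\kk$-modules. A $\kk$-endomorphism of $\g$ is
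scalar on each of them, hence symmetric. So $\so(\g)^\kk=0$, and therefore
$W^\kk=0$.

Thus no $\kk$-highest weight of $W$ is zero, and $W_0$ is spanned by the
vectors $w=f_{\alpha_j}.w'$ with $j\neq i$ and $w'\in W_{\alpha_j}$, where
$f_{\alpha_0}=e_\theta$. By \eqref{eq:loop}, $w(0)=[f_j,B]$, where
$B=w'(\delta_{j,0})$ has affine weight $\widehat\alpha_j$. Both $f_j$ and
$B$ kill the highest-weight vector of $L_{-3}(\lambda)$, so
$p_w(\lambda)=0$.
\end{proof}

\begin{lemma}\label{lem:reflection}
Let $\lambda\in Z$ and $0\leq i\leq4$, and assume that
$n_i(\lambda)\notin\Z_{>0}$.
\begin{enumerate}
\item The weight $s_i\cdot\lambda$ belongs to $Z$.
\item If $n_i(\lambda)=0$, then the derivative
$\partial_{\alpha_i}p_w$ vanishes at $\lambda$ for every $w\in W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\in W_0$, and put $B_0=w(0)$ and $B_{r+1}=[B_r,f_i]$. By
\eqref{eq:loop}, $B_r$ is a mode of a vector in $W_{-r\alpha_i}$, so it is
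zero for large $r$. Its affine weight is $-r\widehat\alpha_i$. Hence, in
any Verma module $M(\mu)$, we have $B_rv_\mu=c_r(\mu)f_i^rv_\mu$, where
$c_r$ is a polynomial by the PBW theorem. It follows that
$$
 w(0)f_i^mv_\mu=q(\mu,m)f_i^mv_\mu,\qquad
 q(\mu,m)=\sum_r\binom mr c_r(\mu).
$$
The function $q$ is a polynomial in $(\mu,m)$, and $q(\mu,0)=p_w(\mu)$. If
$m=n_i(\mu)$ is a positive integer, then $f_i^mv_\mu$ is a singular vector
of $\h$-weight $s_i\cdot\mu$. So the identity
\begin{equation}\label{eq:q}
 q\bigl(\mu,n_i(\mu)\bigr)=p_w(s_i\cdot\mu)
\end{equation}
holds on a Zariski dense set of weights $\mu$, and therefore for all $\mu$.

By \eqref{eq:sl2}, the vectors $f_i^mv_\lambda$, $m\geq0$, remain nonzero
in $L_{-3}(\lambda)$, where $w(0)$ acts as zero. Hence the polynomial
$q(\lambda,\cdot)$ is zero, and \eqref{eq:q} gives (1). For (2), put
$\mu=\lambda+t\alpha_i$, so that \eqref{eq:q} becomes
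$q(\lambda+t\alpha_i,2t)=p_w(\lambda-t\alpha_i)$. Differentiating at $t=0$
and using $q(\lambda,\cdot)=0$, we get
$\partial_{\alpha_i}p_w(\lambda)=-\partial_{\alpha_i}p_w(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:fourteen}
The set $Z$ consists of the following fourteen weights.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l|l}
 j&\lambda_j&(n_0,n_1,n_2,n_3,n_4)&\text{origin}\\ \hline
 1&0&(-2,1,1,1,1)&\text{Lemma~\ref{lem:seeds}}\\
 2&-2\omega_1&(2,-1,1,1,1)&s_0\cdot\lambda_1\\
 3&-\omega_2&(1,1,0,1,1)&s_1\cdot\lambda_2\\ \hline
 4&\omega_4&(-3,1,1,1,2)&\text{Lemma~\ref{lem:seeds}}\\
 5&-3\omega_1+\omega_4&(3,-2,1,1,2)&s_0\cdot\lambda_4\\
 6&\omega_1-2\omega_2+\omega_4&(1,2,-1,1,2)&s_1\cdot\lambda_5\\
 7&-2\omega_3+\omega_4&(1,1,1,-1,2)&s_2\cdot\lambda_6\\ \hline
 8&-3\omega_4&(1,1,1,1,-2)&\text{Lemma~\ref{lem:seeds}}\\ \hline
 9&-\frac32\omega_1&(1,-\frac12,1,1,1)&\text{Lemma~\ref{lem:seeds}}\\
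 10&-\frac12\omega_1-\frac12\omega_2&(\frac12,\frac12,\frac12,1,1)&s_1\cdot\lambda_9\\
 11&-\frac12\omega_2&(-\frac12,1,\frac12,1,1)&s_0\cdot\lambda_{10}\\
 12&\frac12\omega_1-\frac32\omega_2+\omega_3&(-\frac12,\frac32,-\frac12,2,1)&s_2\cdot\lambda_{11}\\
 13&-\frac52\omega_1+\omega_3&(1,-\frac32,1,2,1)&s_1\cdot\lambda_{12}\\
 14&-\frac32\omega_2+\omega_3&(\frac12,1,-\frac12,2,1)&s_2\cdot\lambda_{10}
\end{array}
$$
\end{proposition}

\begin{proof}
Each reflection in the table is taken at a label which is not a positive
integer. So all fourteen weights lie in $Z$, by Lemmas~\ref{lem:seeds}
and~\ref{lem:reflection}(1).

Let $\mathcal A$ be the quotient of $\C[\h^*]$ by the ideal generated by
the $p_w$. If $w\in W_0$ has symbol $\phi_A$, then $p_w$ has degree at most
three, and its cubic part is $\phi_A|_\h$. By Lemma~\ref{lem:cartan}, every
cubic form occurs in this way. Hence $\mathcal A$ is spanned by the
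polynomials of degree at most two, and
$$
 \dim\mathcal A\leq1+4+10=15 .
$$
Evaluation at a point of $Z$ is a linear form on $\mathcal A$. Since
$n_2(\lambda_3)=0$, Lemma~\ref{lem:reflection}(2) shows that
$p\mapsto\partial_{\alpha_2}p(\lambda_3)$ is another one. Evaluations at
distinct points and this derivative are linearly independent. Thus
$|Z|+1\leq15$.
\end{proof}

\begin{theorem}\label{thm:maximal}
We have $\widetilde L=L_{-3}(\g)$. The irreducible $L_{-3}(\g)$-modules in
category $\mathcal O$ are the $L_{-3}(\lambda_j)$, $1\leq j\leq14$, and
only $L_{-3}(0)$ and $L_{-3}(\omega_4)$ are ordinary.
\end{theorem}

\begin{proof}
The only dominant integral weights in $Z$ are $0$ and $\omega_4$. Let $K$
be a nonzero ideal of $\widetilde L$, and let $K_N$ be its lowest nonzero
homogeneous component. A $\g$-highest-weight vector of $K_N$, of weight
$\mu$ say, is singular. It generates an $\widetilde L$-module with quotient
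$L_{-3}(\mu)$, so $\mu\in\{0,\omega_4\}$. By \eqref{eq:sugawara},
$12N=(\mu\,|\,\mu+2\rho)$. If $\mu=\omega_4$, then $N=1$, which is
impossible because $\widetilde L_1=\g$. So $\mu=0$, $N=0$ and
$K=\widetilde L$. Thus $\widetilde L$ is simple, and the remaining
assertions follow from Lemma~\ref{lem:criterion} and
Proposition~\ref{prop:fourteen}.
\end{proof}

This proves parts (1) and (4) of Theorem~\ref{thm:main}.

\section{The associated variety of \texorpdfstring{$L_{-3}(F_4)$}{L(-3,F4)}}\label{sec:ass}

Theorems~\ref{thm:singular} and~\ref{thm:maximal} show that
\begin{equation}\label{eq:R}
 R_{L_{-3}(\g)}=S(\g)/I,\qquad I=(\phi_A:A\in E).
\end{equation}
The operator $(\ad x)^3$ lies in $\so(\g)$, and the orthogonal complement
of $E$ there is $\ad\g$. Hence
$$
 X_{L_{-3}(\g)}=\{x\in\g:(\ad x)^3\in\ad\g\}.
$$

Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of the short root
$\epsilon_1$, and let $\g_j$ be the $j$-eigenspace of $\ad h$. The list of
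roots shows that $\g=\g_{-2}\oplus\dots\oplus\g_2$, where
$\g_0=\C h\oplus\so_7$, and where $\g_{\pm1}$ and $\g_{\pm2}$ are the spin
module $\C^8$ and the natural module $\C^7$ of $\so_7$.

\subsection{The variety}

\begin{theorem}\label{thm:associated}
We have
$X_{L_{-3}(\g)}=\OO_{\widetilde A_1}\sqcup\OO_{A_1}\sqcup\{0\}
=\overline{\OO}_{\widetilde A_1}$. This variety has dimension $22$, and
$L_{-3}(\g)$ is quasi-lisse.
\end{theorem}

\begin{proof}
Every root vector $x$ satisfies $(\ad x)^3=0$, so the three orbits lie in
the variety. Conversely, suppose that $(\ad x)^3=\ad y$. Taking semisimple
parts gives $(\ad x_s)^3=\ad y_s$, so $x_s$ also lies in the variety. It is
conjugate to a point of $\h$, at which every cubic form vanishes by
Lemma~\ref{lem:cartan}. Hence $x$ is nilpotent.

Assume that $x\neq0$. After conjugation, $x$ belongs to an
$\mathfrak{sl}_2$-triple whose neutral element $h'$ lies in $\h$ and has
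$d_i=\alpha_i(h')\in\Z_{\geq0}$ for $1\leq i\leq4$. From $[h',x]=2x$ we get
$[h',y]=6y$. On the other hand $[y,h']=(\ad x)^3h'=0$. So $y=0$ and
$(\ad x)^3=0$, which means that
$$
 \theta(h')=2d_1+3d_2+4d_3+2d_4\leq2 .
$$
Therefore $(d_1,\dots,d_4)$ is $(1,0,0,0)$ or $(0,0,0,1)$, that is,
$h'=h_\theta$ or $h'=h_{\epsilon_1}$. A nilpotent orbit is determined by
its neutral element \cite[Chapter~3]{CollingwoodMcGovern}, so $x$ lies in
$\OO_{A_1}$ or in $\OO_{\widetilde A_1}$.

The minimal orbit $\OO_{A_1}$ lies in the closure of every nonzero
nilpotent orbit, and
$\dim\OO_{\widetilde A_1}=52-\dim\g_0-\dim\g_1=22$. The three orbits are
the symplectic leaves.
\end{proof}

\subsection{Drinfeld--Sokolov reduction}

\begin{theorem}\label{thm:collapse}
We have $H^0_{DS,f}(L_{-3}(\g))\cong\C$. Consequently,
$\mathcal W_{-3}(\g,f)\cong\C$.
\end{theorem}

\begin{proof}
Put $H=H^0_{DS,f}(L_{-3}(\g))$. By Theorems~\ref{thm:arakawa}
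and~\ref{thm:associated}, the scheme $\Spec R_H$ has the single point $f$.
We show that its tangent space is zero.

Write $\ff=\ad f$ and $\yy=\ad y$. By \eqref{eq:R}, a vector $y\in\g^e$ is
tangent to $\Spec R_H$ exactly when the operator
$$
 \ff^2\yy+\ff\yy\ff+\yy\ff^2=3\,\ff\yy\ff+\ad(\ff^2y)
$$
lies in $\ad\g$, that is, when $\ff\yy\ff=\ad z$ for some $z\in\g$. This
condition is compatible with the grading. So we may assume that
$y\in\g^e\cap\g_j$ with $j\in\{0,1,2\}$, and that $z\in\g_{j-4}$. Recall
that $\ff^j$ is injective on $\g_j$.

If $j=0$, then $z=0$ and $\yy$ commutes with $\ff$. Hence $\ff^2\yy=0$, and
so $[y,\g_2]=0$. As $\g_0$ acts faithfully on $\g_2$, we get $y=0$.

If $j=1$, then $z=0$ and $0=\ff\yy\ff e=\ff y$. Hence $y=0$.

If $j=2$, we apply $\ff\yy\ff=\ad z$ to $h$ and find $z=-\ff^2y$. Let
$u\in\g_1$. Since $\ff^2u=0$ and $[y,u]=0$, we have
$$
 [z,u]=\ff\yy\ff u=[\ff y,\ff u],\qquad
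 0=\ff^2[y,u]=-[z,u]+2[\ff y,\ff u].
$$
Thus $[z,\g_1]=0$. The elements of $\g_{-2}$ which commute with $\g_1$ form
a $\g_0$-submodule. It does not contain $f$, so it is zero by
irreducibility. Hence $z=0$, and again $y=0$.

It follows that $R_H=\C$. In particular $H\neq0$ and
$H=\C\vac+C_2(H)$. A nonzero vector of minimal positive conformal weight
cannot lie in $C_2(H)$, so $H=\C\vac$. As $H$ is a quotient of
$\mathcal W^{-3}(\g,f)$, it is the simple quotient.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Poisson coinvariants}\label{sec:poisson}

The presentation \eqref{eq:R} also gives \cite[Theorem~1.2(1)]{ADS}. The
fifth-order modular linear differential equation is derived from this
statement in \cite[Section~5.2]{ADS}, and we do not revisit that step.

\begin{theorem}\label{thm:coinvariants}
Let $R=R_{L_{-3}(\g)}$, and let $\ell\in R$ be the class of the conformal
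vector. Then $R/\{R,R\}\cong\C[\ell]/(\ell^5)$ as graded vector spaces.
\end{theorem}

\begin{proof}
Since $\g$ generates $R$, we have $\{R,R\}=\{\g,R\}$, and so
$R/\{R,R\}\cong R^\g$. The basic invariants of $\g$ have degrees
$2,6,8,12$. In particular $\tr(\ad x)^4$ is a multiple of $(x\,|\,x)^2$, and
the value at $x=h_\theta$ gives $\tr(\ad x)^4=15(x\,|\,x)^2$. Polarizing and
using $\tr(\ad x\ad y)=18(x\,|\,y)$, we see that the $E$-component of
$(\ad x)^3$ is $(\ad x)^3-Q\ad x$, where $Q=\frac56(x\,|\,x)$. The entries of
this matrix lie in $I$. Multiplying by $(\ad x)^{2j-1}$ and taking the
trace, we obtain invariants $\Phi_j\in I$ with
$$
 \Phi_j|_\h=\sum_{\alpha>0}\alpha^{2j}(\alpha^2-Q).
$$
We evaluate them at three points of $\h\cong\h^*$. In the second column,
$m\times r$ means that $m$ positive roots take the value $r$.
$$
\begin{array}{c|l|c|ccc}
 x&\text{nonzero values }\alpha(x)&Q&\Phi_2&\Phi_3&\Phi_4\\ \hline
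 \omega_1&14\times1,\ 1\times2&5/3&28&140&588\\
 2\omega_4&8\times1,\ 7\times2&10/3&56&280&1176\\
 \omega_2&12\times1,\ 6\times2,\ 2\times3&5&504&5400&50904
\end{array}
$$
The first two rows show that $\Phi_2$ is not a multiple of $Q^3$. At
$x=\epsilon_1+\sqrt{-1}\,\epsilon_2$ we have $Q=\Phi_2=0$, while
$\Phi_3=85/2$ and $\Phi_5=-945/8$. So $Q,\Phi_2,\Phi_3,\Phi_5$ are basic
invariants, and $Q$ generates $R^\g$.

After rescaling rows and columns, the values of $Q^2\Phi_2$, $Q\Phi_3$ and
$\Phi_4$ at the three points form a matrix with determinant
$$
 \begin{vmatrix}1&1&21\\4&2&21\\9&45/7&101\end{vmatrix}=14 .
$$
These three elements of $I$ therefore span the three-dimensional space
$S^{10}(\g)^\g$. Hence $R^\g$ is a quotient of $\C[Q]/(Q^5)$.

Finally, the associated graded algebra of Zhu's algebra $A(L_{-3}(\g))$ is
a quotient of $R$, so $\dim A(L_{-3}(\g))^\g\leq\dim R^\g$. For the weights
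$\lambda_1,\lambda_3,\lambda_4,\lambda_9,\lambda_{11}$, the Casimir element
takes the five distinct values $0,-24,12,-\frac{39}2,-\frac{27}2$. Thus
$\dim R^\g\geq5$. As $\ell$ is a nonzero multiple of $Q$, the theorem
follows.
\end{proof}

\end{document}
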